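\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ad}{\mathrm{ad}}
\title{Tilings and Shared Randomness\\in Exact Permutation Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ processors must write a uniformly random permutation
of $[n]$ in $R$ rounds, acting independently within each round. Huang
determined the shared randomness they need up to an absolute additive
constant, whether it is measured by support size or by entropy and
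whether it is drawn at the start or along the way. The answer is
$\log(n!/F(n,R))$, where $F(n,R)$ is the largest number of
permutations that private coins can reach with no risk of a repeated
value.

We give a short proof of this theorem, including its cases of
equality, and lower the constant from $38$ to $20$. The proof
partitions the symmetric group into $O(n!/F(n,R))$ sets, each of which
private coins can sample uniformly. The partition is built one round
at a time by rounding down a fractional packing, and Carath\'eodory's
theorem bounds what is left over. The same step gives the first-order
exact cost of sampling without replacement in linearly many rounds,
which Huang left open.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Processors that choose their values independently can be sure of
avoiding one another only by choosing from disjoint sets. A parallel
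sampler that has only private coins and never repeats a value
therefore reaches a limited number of permutations, at most $F(n,R)$
in $R$ rounds. To reach all of them, a shared seed must select among
at least $n!/F(n,R)$ such samplers. Exact uniformity asks for much
more, since the selected samplers must fit together so that all $n!$
probabilities agree.

For one round, questions of this kind belong to the study of
nonnegative rank \cite{Jain} and exact common information
\cite{KLE,YuTan}. Several rounds arise in masked diffusion. Wen et
al.\ \cite{Wen} determine how accurately deterministic schedules can
sample a permutation from its conditional marginals, and Li, Jin, and
Wei \cite{LJW} show that randomizing the schedule can help. Huang
\cite{Huang} formulated the tradeoff between rounds and shared
randomness for permutations, and proved that for exact sampling the
counting bound is tight up to a constant factor, for all $n$ and $R$
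\cite[Theorem~3.1]{Huang}.

The only earlier proof we know is that of \cite[Appendix~A]{Huang}.
Its seed is a random partition of the values, which is kept from round
to round and converted, by a form of the interval algorithm
\cite{HanHoshi}, whenever the number of coordinates written in a round
goes up. This sampler needs nondecreasing batch sizes, while $F(n,R)$
is a maximum over all sequences of batch sizes. Closing that gap is
the hardest part of the proof. It requires sorting estimates, the
solution of a continuous relaxation, an analysis of the runs in that
solution, and a monotone rounding procedure with five error terms. We
avoid all of these by answering a different question:
\begin{quote}
\emph{Into how few sets can the permutations of $[n]$ be partitioned,
if private coins must sample each set uniformly in $R$ rounds?}
\end{quote}

\paragraph{Results.}
We call such sets \emph{tiles} and show that fewer than
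$e^{20}n!/F(n,R)$ of them suffice (Theorem~\ref{thm:tiling}). A seed
that names a tile then gives Huang's exact sampling theorem, which we
prove in full (Theorem~\ref{thm:exact}). Table~\ref{tab} compares the
two proofs. The construction also settles a question of
\cite[Section~7]{Huang} about injections (Corollary~\ref{cor:inj}).
The separate theorems of \cite{Huang} on sampling with positive error
are not treated here.

\begin{table}[ht]
\centering\small
\caption{Two proofs of the upper bound for exact sampling.}
\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
 & Huang \cite{Huang} & This paper\\
\midrule
Seed & a partition and conversion sources & the name of a tile\\
Divisibility & arithmetic of partition counts & rounding down\\
Batch sizes & a nondecreasing substitute for the optimum
 & the optimum itself\\
Additive constant & $38$ & $20$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Techniques.}
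We work backward from the last round. Tiles of equal size that follow
different prefixes can be merged whenever the prefixes form a product
set. Symmetry gives a perfect fractional way of merging; we round it
down and keep the unmerged tiles as they are. Rounding down a sparse
fractional solution is the classical device of cutting stock and bin
packing \cite{GG,KK}. Paying for a small remainder with a wasteful
sampler is familiar from exact channel synthesis and common
information \cite{Cuff,KLE,YuTan}.

Several elementary ingredients are taken from \cite{Huang} and proved
again here: the formula for $F$, the entropy lower bound, the samplers
for the cases of equality, and two inequalities for balanced products,
which are identified where they occur. Apart from basic properties of
entropy, the only result quoted in the proof of
Theorem~\ref{thm:exact} is Carath\'eodory's theorem.

\section{Model and preliminaries}

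All logarithms are natural. Let $S_{m,k}$ be the set of words of
length $k$ with distinct entries, called \emph{labels}, from $[m]$.
It has $(m)_k=m!/(m-k)!$ elements, and $S_n=S_{n,n}$ is the set of
permutations.

\paragraph{Protocols and costs.}
We use the model of \cite{Huang}. A protocol has finitely many stages,
and its history $\mathcal H_t$ consists of all shared draws and
outputs before stage $t$. That stage begins with a shared draw $Z_t$
of finite range, with a law determined by $\mathcal H_t$. The pair
$(\mathcal H_t,Z_t)$ determines a \emph{batch} of coordinates not yet
written and a product distribution from which their labels are drawn.
The protocol has $R$ \emph{rounds} if no execution contains more than
$R$ nonempty batches. General protocols are \emph{adaptive}. A
\emph{static} protocol makes a single shared draw, its seed, before
any output, and a \emph{private-coin} protocol makes none. The
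\emph{support cost} and the \emph{entropy cost} are
\[
 B=\max\sum_t\log\bigl|\operatorname{supp}(Z_t\mid\mathcal H_t)\bigr|,
 \qquad C_H=\sum_tH(Z_t\mid\mathcal H_t),
\]
the maximum being over all possible executions. Their infima over
static or adaptive $R$-round protocols whose output is uniform on
$S_n$ are the \emph{four exact costs} $B_0^\st$, $B_0^\ad$, $C_0^\st$,
and $C_0^\ad$, each a function of $(n,R)$.

\paragraph{Boxes and schedules.}
A \emph{box} in $S_{m,b}$ is a product $U_1\times\dots\times U_b$ of
nonempty, pairwise disjoint subsets of $[m]$. Let $L(m,b)$ be the
largest size of a box, and call a box of that size \emph{full}. The
maximum is attained when the $|U_i|$ sum to $m$ and differ by at most
one, because evening out two sizes that differ by more increases their
product. Put
\[
 \kappa(m,b)=\frac{(m)_b}{L(m,b)},\qquad f(i)=4-\frac2i.
\]
Then
\begin{equation}\label{eq:kappa}
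 \kappa(m,1)=1,\qquad \kappa(m,2)=f(\lceil m/2\rceil),\qquad
 \kappa(m,b)\ge b!=\kappa(b,b).
\end{equation}
The second formula follows from $L(m,2)=\lfloor m^2/4\rfloor$. The
inequality holds because reordering the factors of a full box gives
$b!$ disjoint full boxes.

A \emph{schedule} for $n$ is a sequence $(b_1,\dots,b_r)$ of positive
integers with sum $n$. For a given schedule we write
\[
 m_t=b_t+\dots+b_r,\qquad L_t=L(m_t,b_t),\qquad
 K_t=\prod_{j\ge t}\kappa(m_j,b_j)=\frac{m_t!}{L_t\cdots L_r},
\]
with $m_{r+1}=0$ and $K_{r+1}=1$. Let $F(n,R)$ be the largest number
of possible outputs of an $R$-round private-coin protocol that always
writes a permutation. The first batch of such a protocol is supported
on a box, and it may use any box. Induction on $R$ therefore shows
that $F(n,R)=\max L_1\cdots L_r$, that is,
\begin{equation}\label{eq:delta}
 \Delta(n,R):=\log\frac{n!}{F(n,R)}=\min\log K_1,
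\end{equation}
with both extrema taken over schedules for $n$ of length $r\le R$. A
schedule that attains them is \emph{optimal}.

\paragraph{Tiles.}
A nonempty set $T\subseteq S_{m,k}$ is an \emph{$r$-round tile} if
some $r$-round private-coin protocol has output uniform on $T$. An
\emph{$r$-round tiling} is a partition of $S_{m,k}$ into such tiles,
whose sizes may differ.

\begin{proposition}[From tilings to seeds]\label{prop:seed}
If $S_n$ has an $R$-round tiling with $M$ tiles, then
$B_0^\st(n,R)\le\log M$. The same holds for sampling uniformly from
$S_{m,k}$.
\end{proposition}

\begin{proof}
Let the seed choose a tile with probability proportional to its size,
and run the protocol of that tile.
\end{proof}

\section{Exact sampling}

The following is \cite[Theorem~3.1]{Huang}, in the explicit form of
\cite[Theorem~A.13]{Huang} with $20$ in place of $38$. Here $G(n)$
denotes the maximum of $a_1\cdots a_b$ over all ways of writing $n$ as
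a sum $a_1+\dots+a_b$ of positive integers.

\begin{theorem}[Exact sampling]\label{thm:exact}
For all $1\le R\le n$, the four exact costs satisfy
\[
 \Delta(n,R)\le C_0^\ad\le C_0^\st\le B_0^\st<\Delta(n,R)+20,
 \qquad C_0^\ad\le B_0^\ad\le B_0^\st.
\]
They all coincide with $\Delta(n,R)$ when $R=1$, when $R=2$, and when
$R\ge\lceil n/2\rceil$. The common values are, respectively,
\[
 \log n!,\qquad \log\frac{n!}{G(n)},\qquad \log\binom{2(n-R)}{n-R}.
\]
\end{theorem}

The inequalities between the costs hold because $C_H\le B$ and static
protocols are adaptive. For the lower bound, take a protocol with
uniform output and fix a possible value of $(\mathcal H_t,Z_t)$. No
label can be repeated, so a batch of size $b\ge1$ is supported on a
box in the $m$ labels still unused, and its entropy is at most
$\log L(m,b)$. The nonempty batch sizes of any execution form a
schedule of length at most $R$, so these bounds add up to at most
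$\log F(n,R)$. The chain rule, applied to the sequence of shared draws
and batches, now gives $\log n!\le C_H+\log F(n,R)$.

\paragraph{Upper bound: merging tiles of equal size.}
By Proposition~\ref{prop:seed}, the upper bound follows from a
combinatorial statement.

\begin{theorem}[Tiling]\label{thm:tiling}
For all $1\le R\le n$, the set $S_n$ has an $R$-round tiling with
fewer than $e^{20}\,n!/F(n,R)$ tiles.
\end{theorem}

The proof is in Appendix~\ref{app:tiling}. Putting a batch of size
$b_t$ in front of a tiling should ideally multiply the number of tiles
by $\kappa(m_t,b_t)$. Lemma~\ref{lem:extend} achieves this up to an
additive loss for each tile size in use, and the loss does not depend
on how many tiles have that size. The number of sizes at most doubles
in each round. The ideal count $K_t$ grows faster, by a factor of
about four or more for each batch with at least two coordinates
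(Lemma~\ref{lem:binomial}). Along a suitable optimal schedule
(Lemma~\ref{lem:slow}), the relative losses are therefore dominated by
one convergent series.

\paragraph{Explicit values.}
In each of the three cases it is enough to find a tiling with at most
$e^{\Delta(n,R)}$ tiles. For $R=1$ we have $F(n,1)=1$, and the single
permutations are the tiles.

For $R=2$ we have $F(n,2)=\max_bL(n,b)=G(n)$, since the last factor
$L_r$ of a schedule is one. Divide the coordinates into blocks whose
sizes have product $G(n)$, and shift the entries of each block
cyclically. These shifts split $S_n$ into orbits of size $G(n)$; this
is an instance of the subgroup algorithm \cite{DS}. Each orbit is a
two-round tile. In the first round, the first coordinate of every
block draws uniformly from the labels that the orbit places in that
block. This fixes all the shifts, and the second round writes the
remaining entries.

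For $R\ge\lceil n/2\rceil$, put $d=n-R$, so that $2d\le n$. A schedule
of length at most $R$ has $\sum_t(b_t-1)\ge d$, so
Lemma~\ref{lem:binomial} gives $e^{\Delta(n,R)}\ge\binom{2d}d$. Rank
the last $2d$ entries of a permutation among themselves, and classify
permutations by the set of ranks held by the last $d$ entries. Each of
the $\binom{2d}d$ classes is an $R$-round tile. Indeed, write the
first $n-2d$ coordinates one at a time, each uniform on the unused
labels. The class then divides the remaining labels between the two
remaining groups of $d$ coordinates. Fill the two groups in the same
sequential way, side by side, in $d$ further rounds.

\section{Sampling without replacement and open problems}

Let $\Phi$ interpolate the points $(1/j,\log j)$, $j\ge1$, linearly.
Suppose that the target is uniform on $S_{N,k}$ and that
\begin{equation}\label{eq:regime}
 k/N\to\alpha\in(0,1),\qquad R/N\to\rho\in(0,\alpha).
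\end{equation}
Huang proves that all four exact costs are at least
$\alpha\Phi(\rho/\alpha)N-o(N)$, and gives an upper bound that is
larger by $\log\binom Nk+o(N)$ \cite[Appendix~J.6]{Huang}. Tilings
remove this gap (Appendix~\ref{app:inj}).

\begin{corollary}[Injections]\label{cor:inj}
Under~\eqref{eq:regime}, the static support cost of exact sampling is
at most $k\Phi(R/k)+O(\log N)$. With Huang's lower bound, all four
exact costs are therefore $\alpha\Phi(\rho/\alpha)N+o(N)$.
\end{corollary}

We have not tried to optimize the constant $20$, and we do not know
its best value. Our tilings come from linear programs of exponential
size, so they are less explicit than Huang's sampler. Computation is
free in the model, but it would be interesting to find equally small
tilings that can be sampled efficiently.

\appendix
\section{Tilings along an optimal schedule}\label{app:tiling}

Theorem~\ref{thm:tiling} is proved here from one construction and two
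facts about schedules.

\subsection{Adding one round}

We use Carath\'eodory's theorem for cones \cite[Chapter~7]{Schrijver}:
a nonnegative combination of finitely many vectors in $\mathbb R^q$ is
a nonnegative combination of at most $q$ of them.

\begin{lemma}[Merging]\label{lem:extend}
Let $1\le b\le k\le m$. Suppose that $S_{m-b,k-b}$ has an $r$-round
tiling with $M$ tiles of $\sigma$ different sizes. Then $S_{m,k}$ has
an $(r+1)$-round tiling with at most
\[
 \kappa(m,b)\bigl(M+\sigma L(m,b)^2\bigr)
\]
tiles of at most $2\sigma$ different sizes. When $b=1$, the term
$\sigma L(m,b)^2$ can be omitted.
\end{lemma}

\begin{proof}
Write $I=S_{m,b}$, $L=L(m,b)$, and $\kappa=|I|/L$. For each prefix
$y\in I$, copy the given tiling onto the $m-b$ labels missing from
$y$. The resulting sets $\{y\}\times T$, the \emph{pieces at $y$},
together partition $S_{m,k}$.

Let $D$ be a box, and choose one piece at each $y\in D$, all of the
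same size $s$. Their union is an $(r+1)$-round tile: draw $y$ from the
uniform distribution on $D$, which is a product distribution, and then
run the protocol of the piece chosen at $y$. Every word of the union
has probability $1/(s|D|)$. A single point is a box, so each piece is
also a tile by itself.

Fix a size $s$ that occurs $h$ times in the given tiling. By symmetry,
all $y\in I$ lie in the same positive number of full boxes. Hence the
constant vector $h\mathbf 1_I$ is a nonnegative combination of their
indicator vectors, and Carath\'eodory's theorem gives full boxes $D_j$
with
\[
 h\mathbf 1_I=\sum_{j=1}^Jw_j\mathbf 1_{D_j},
 \qquad w_j\ge0,\quad J\le|I|.
\]
Summing over $I$ shows that $\sum_jw_j=h\kappa$. Take
$\lfloor w_j\rfloor$ copies of each $D_j$. A prefix $y$ lies in at
most $h$ of these copies, so we can give each of them a different
piece of size $s$ at $y$. Merge the pieces given to each copy. This
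produces at most $h\kappa$ tiles of size $sL$, and the number of
pieces of size $s$ left over is
\[
 h|I|-L\sum_j\lfloor w_j\rfloor
 =L\sum_j\bigl(w_j-\lfloor w_j\rfloor\bigr)\le L|I|=\kappa L^2.
\]
Keep these as tiles of size $s$, and sum over the $\sigma$ values of
$s$. If $b=1$, the only full box is $I$. Its weight is the integer
$h$, so nothing is left over.
\end{proof}

\subsection{Two facts about schedules}

The first fact serves both the error estimate below and the explicit
value for $R\ge\lceil n/2\rceil$. Its starting
point~\eqref{eq:four} comes from the proof of
\cite[Theorem~A.19]{Huang}.

\begin{lemma}[Central binomial bound]\label{lem:binomial}
Every schedule with $\sum_t(b_t-1)=d$, including the empty one,
satisfies $K_1\ge\binom{2d}d\ge4^d/(2d+1)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:four}
 \kappa(m,b)\ge4\kappa(m-1,b-1)\qquad(3\le b\le m,\ m\ge4).
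\end{equation}
Take $b$ positive integers with sum $m$ and product $L(m,b)$, and let
$x,y$ be the two smallest. The others sum to at least two, so
\[
 4xy\le(x+y)^2\le(x+y+2)(x+y-1)\le m(x+y-1).
\]
Replacing $x$ and $y$ by $x+y-1$ gives $mL(m-1,b-1)\ge4L(m,b)$, which
is~\eqref{eq:four}.

By~\eqref{eq:kappa} and repeated use of~\eqref{eq:four}, an entry
$b_t\ge2$ satisfies
\[
 \kappa(m_t,b_t)\ge4^{b_t-2}f\bigl(\lceil m_{t+1}/2\rceil+1\bigr),
\]
unless $t=r$ and $b_r\ge3$. These arguments of $f$ are distinct,
because the corresponding numbers $m_{t+1}$ differ by at least two. In
the excluded case we use $b_r!\ge4^{b_r-3}f(1)f(2)$, and all the other
arguments are at least three. Thus $K_1$ is at least a product of $d$
factors, each equal to $4$ or to some $f(i)$, with no $i$ repeated.
Since $f$ is increasing and less than $4$, this product is at least
$f(1)\cdots f(d)=\binom{2d}d$. Finally, $\binom{2d}d$ is the largest
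of $2d+1$ binomial coefficients with sum $4^d$.
\end{proof}

The second fact is all that we need to know about optimality. Its
proof is a discrete form of the adjacent exchange that opens the proof
of \cite[Lemma~A.9]{Huang}.

\begin{lemma}[Batch sizes fall slowly]\label{lem:slow}
In the lexicographically least optimal schedule,
$b_{t+1}\ge\max\{2,b_t-1\}$ whenever $t<r$ and $b_t\ge2$.
\end{lemma}

\begin{proof}
Write $(a,c)=(b_t,b_{t+1})$ and $m=m_t$. If the claim fails, then
$(a,c)=(2,1)$ or $a\ge c+2$. Replacing $(a,c)$ by $(a-1,c+1)$ gives a
lexicographically smaller schedule and affects only the factors with
indices $t$ and $t+1$. We show that the new schedule is still optimal,
a contradiction. For $(a,c)=(2,1)$ this follows from
$\kappa(m-1,2)\le\kappa(m,2)$.

Suppose that $a\ge c+2$. For an integer $u\ge1$, let
$\lambda_ux+\mu_u$ be the line that agrees with $\log x$ at $x=u$ and
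$x=u+1$. By concavity, the intercepts $\mu_u$ increase with $u$, and
each line is at least $\log x$ at every positive integer $x$. Summing
over the factors of a full box gives, for all $p\ge b$,
\[
 \log L(p,b)\le\lambda_up+\mu_ub,
 \qquad\text{with equality if }u=\lfloor p/b\rfloor.
\]
Put $u=\lfloor m/(a-1)\rfloor$ and $v=\lfloor(m-a+1)/(c+1)\rfloor$.
Then
\begin{align*}
 \log L(m,a)&\le\log L(m,a-1)+\mu_u,\\
 \log L(m-a,c)&\le\log L(m-a+1,c+1)-\lambda_v-\mu_v,
\end{align*}
so it remains to check that $\mu_u\le\lambda_v+\mu_v$. From
$c+1\le a-1$ we get $u\le v+1$. Since $v\lambda_v=\log(1+1/v)^v$
increases with $v$,
\[
 \mu_u\le\mu_{v+1}=\log(v+1)-(v+1)\lambda_{v+1}
 \le\log(v+1)-v\lambda_v=\lambda_v+\mu_v.\qedhere
\]
\end{proof}

\subsection{Summing the losses}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Use the schedule of Lemma~\ref{lem:slow}, for which $K_1=n!/F(n,R)$.
Start with the one-round tiling of $S_{m_r}$ by its $M_r=K_r$ single
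permutations, and apply Lemma~\ref{lem:extend} for $t=r-1,\dots,1$.
This gives $(r-t+1)$-round tilings of $S_{m_t}$ with $M_t$ tiles of at
most $2^{r-t}$ different sizes. Dividing the bound of the lemma by
$K_t=\kappa(m_t,b_t)K_{t+1}$ and telescoping, we obtain
\begin{equation}\label{eq:loss}
 \frac{M_1}{K_1}\le
 1+\sum_{t<r:\ b_t\ge2}\frac{2^{r-t-1}L_t^2}{K_{t+1}}.
\end{equation}

Fix an index $t$ in this sum, and put $c=b_{t+1}$ and
$d=\sum_{j\ge t+2}(b_j-1)$. By Lemma~\ref{lem:slow}, we have
$b_t\le c+1$, and all entries after $b_t$ are at least two.
Consequently $r-t-1\le d$ and $m_{t+1}\le c+2d$, and different indices
$t$ give different values of $d$.

Every positive integer $x$ satisfies $x^2\le9(4/3)^{x-1}$. Indeed, the
ratio of consecutive terms shows that $x^2(3/4)^{x-1}$ is largest at
$x=7$, where it equals $35721/4096<9$. Apply this to $b_t$ integers
with sum $m_t$ and product $L_t$, and bound
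$K_{t+1}=\kappa(m_{t+1},c)K_{t+2}$ by~\eqref{eq:kappa} and
Lemma~\ref{lem:binomial}:
\[
 L_t^2\le9^{b_t}\Bigl(\frac43\Bigr)^{m_{t+1}}
 \le9\cdot12^c\Bigl(\frac{16}9\Bigr)^d,
 \qquad K_{t+1}\ge c!\,\frac{4^d}{2d+1}.
\]
Since $12^c/c!\le e^{12}$, the term with index $t$ in~\eqref{eq:loss}
is at most $9e^{12}(2d+1)(8/9)^d$. Therefore
\[
 \frac{M_1}{K_1}\le1+9e^{12}\sum_{d\ge0}(2d+1)\Bigl(\frac89\Bigr)^d
 =1+1377e^{12}<e^{20}.\qedhere
\]
\end{proof}

\section{Tilings of injections}\label{app:inj}

This appendix uses only the merging step and plays no part in the
proof of Theorem~\ref{thm:exact}.

\begin{proof}[Proof of Corollary~\ref{cor:inj}]
For large $N$, the integer $q=\lfloor k/R\rfloor$ is positive and
bounded. Write $k=b_1+\dots+b_R$ with nondecreasing entries in
$\{q,q+1\}$. Put $m_t=N-b_1-\dots-b_{t-1}$, $L_t=L(m_t,b_t)$, and
$K_t=\prod_{j\ge t}\kappa(m_j,b_j)$. Start from the zero-round tiling
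whose only tile consists of the empty word, and apply
Lemma~\ref{lem:extend} for $t=R,\dots,1$. As in~\eqref{eq:loss}, this
gives an $R$-round tiling of $S_{N,k}$ with $M$ tiles, where
\[
 \frac M{K_1}\le1+\sum_{t:\ b_t\ge2}\frac{2^{R-t}L_t^2}{K_{t+1}}
 \le1+RN^{2q+2}.
\]
The last step uses $L_t\le N^{q+1}$ and, for $b_t\ge2$, the bound
$K_{t+1}\ge\prod_{j>t}b_j!\ge2^{R-t}$. Since $b_t$ is bounded and
$m_t\ge N-k=\Omega(N)$, we have
$\log\kappa(m_t,b_t)=b_t\log b_t+O(1/N)$. The function $\Phi$ is
affine on $[1/(q+1),1/q]$, so
\[
 \log K_1=\sum_tb_t\Phi(1/b_t)+O(1)=k\Phi(R/k)+O(1).
\]
Proposition~\ref{prop:seed} completes the proof.
\end{proof}

\end{document}
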